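# A short proof of the Salas–Sokal classification of Graham–Knuth–Patashnik continued fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salas and Sokal determined all Graham–Knuth–Patashnik recurrences whose ordinary generating function has a nonterminating Stieltjes continued fraction with polynomial coefficients. They found ten families by a computer-assisted search. We give a short, self-contained proof by hand. The coefficients of the fraction satisfy the Volterra lattice equation, and polynomiality confines them to at most three lines in a plane. A two-case argument puts the first and third coefficients on the same line. The $3\times3$ choices of lines for the first two coefficients then give nine of the families. The tenth is the case in which the coefficients of the recurrence do not depend on the column index.

## 1. The theorem and its background

For $\mu=(\alpha,\beta,\gamma,\alpha',\beta',\gamma')\in\mathbb C^6$, the Graham–Knuth–Patashnik recurrence [4, Problem 6.94] is
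$$
T(n,k)=(\alpha n+\beta k+\gamma)\,T(n-1,k)+(\alpha' n+\beta' k+\gamma')\,T(n-1,k-1) \tag{1}
$$
for $n\ge1$ and $k\in\mathbb Z$, with $T(0,k)=\delta_{k0}$. Put
$$
P_n(x)=\sum_{k=0}^nT(n,k)x^k,\qquad f=\sum_{n\ge0}P_n(x)t^n,
$$
$$
L=P_1=(\alpha+\gamma)+(\alpha'+\beta'+\gamma')x .
$$
An *S-fraction* is a formal power series in $t$ of the form
$$
S(c_1,c_2,\dots)=\cfrac{1}{1-\cfrac{c_1t}{1-\cfrac{c_2t}{1-\cdots}}}\,.
$$
It is *nonterminating* if no $c_n$ is identically zero.

**Theorem** (Salas and Sokal [10, Theorem 3.1 and §3.3]).

**(A)** *If $f$ has a nonterminating S-fraction with coefficients in $\mathbb C[x]$, then $\mu$ belongs to at least one of the ten families in Table 1.*

**(B)** *For every $\mu$ in these families, $f=S(c_1,c_2,\dots)$ with*
$$
c_{2k-1}=L+(k-1)u,\qquad c_{2k}=kv\qquad(k\ge1), \tag{2}
$$
*where $u$ and $v$ are given in Table 1. For special parameter values this fraction may terminate.*

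**Table 1.** All parameters, including $\kappa$, range over $\mathbb C$. The last column is used in the proof.

| Family | $\mu$ | $L$ | $u$ | $v$ | $(p,q)$ |
|---|---|---|---|---|---|
| F1a | $(0,\beta,0,\alpha',-\alpha',\gamma')$ | $\gamma'x$ | $\alpha'x$ | $\beta$ | $(x,1)$ |
| F1b | $(0,\beta,\gamma,\alpha',-\alpha',0)$ | $\gamma$ | $\beta$ | $\alpha'x$ | $(1,x)$ |
| F2a | $(\alpha,-\alpha,-\alpha,\alpha',\beta',\gamma')$ | $(\alpha'+\beta'+\gamma')x$ | $(\alpha'+\beta')x$ | $u$ | $(x,x)$ |
| F2b | $(\alpha,\beta,\gamma,0,\beta',-\beta')$ | $\alpha+\gamma$ | $\alpha$ | $u$ | $(1,1)$ |
| F3a | $(0,\beta,0,0,\beta',\gamma')$ | $(\beta'+\gamma')x$ | $\beta'x$ | $\beta+\beta'x$ | $(x,z)$ |
| F3b | $(\alpha,-\alpha,\gamma,\alpha',-\alpha',0)$ | $\alpha+\gamma$ | $\alpha$ | $\alpha+\alpha'x$ | $(1,z)$ |
| F4a | $(0,\kappa\beta',\kappa(\beta'+\gamma'),0,\beta',\gamma')$ | $(\beta'+\gamma')(\kappa+x)$ | $\beta'(\kappa+x)$ | $\beta'x$ | $(z,x)$ |
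| F4b | $(\alpha,-\alpha,\gamma,\kappa\alpha,-\kappa\alpha,\kappa(\alpha+\gamma))$ | $(\alpha+\gamma)(1+\kappa x)$ | $\alpha(1+\kappa x)$ | $\alpha$ | $(z,1)$ |
| F5 | $(\alpha,0,\gamma,\alpha',0,\gamma')$ | $\alpha+\gamma+(\alpha'+\gamma')x$ | $\alpha+\alpha'x$ | $u$ | $(z,z)$ |
| F6 | $(\kappa(\alpha'+\beta'),\kappa\beta',\kappa\gamma',\alpha',\beta',\gamma')$ | $(\alpha'+\beta'+\gamma')(\kappa+x)$ | $(\alpha'+\beta')(\kappa+x)$ | $u$ | $(z,z)$ |

### The previous proof

The only earlier proof I know is the original one. Later work on (1) includes Maier's study of its $S_3$ symmetry and closed-form solutions [6] and Salas's results on log-concavity and log-convexity [9].

For (A), Salas and Sokal use Mathematica to compute $c_2,\dots,c_7$ as rational functions, branching on the ways each can be a polynomial. Their decision tree requires the next coefficient at 34 nodes, and it ends in ten surviving branches and twelve dead ends. It is written out in a separate supplement.

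For (B), they take exponential generating functions from Barbero, Salas and Villaseñor [2] and identify them with generating functions for permutation statistics. They then apply a continued fraction of Sokal and Zeng [11], in a special case that goes back to Stieltjes.

### What is new

The contribution here is the proof. The decision tree is replaced by one divisibility observation and two short cases, neither of which involves solving for the six parameters. The parameters are recovered only at the end, from three proportionality conditions. The same conditions give (B) for all ten families at once.

The proof uses no computer algebra, no solution of a differential equation, no combinatorial model and no outside theorem. It also explains a drop in degree that was left as an open problem in [10, §3.1] (see Section 5).

The link between S-fractions and the Volterra lattice in Section 2 is classical; see Kac and van Moerbeke [5], Moser [7], and Common and Hafez [3]. We prove the form we need. Lattice solutions of the shape (2) are also known; see Adler and Shabat [1]. In a related spirit, Nakamura and Zhedanov [8] classify Toda chain solutions under a polynomial ansatz for the moments. The polynomials $K_p$ below are cofactors in the sense of Darboux's theory of invariant curves.

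## 2. A recursion for the coefficients

A dot denotes $d/dx$, and *linear* means of degree at most one. Put
$$
A=\alpha+\alpha'x,\qquad z=\beta+\beta'x,\qquad \Delta c=Ac+xz\,\dot c .
$$

**Lemma.** *Let $c_0=0$ and $c_1,c_2,\ldots\in\mathbb C(x)$, and consider the Volterra equations*
$$
\Delta c_n=c_n(c_{n+1}-c_{n-1}). \tag{3}
$$

1. *If $c_1=L$ and (3) holds for all $n\ge1$, then $f=S(c_1,c_2,\dots)$.*
2. *If $f=S(c_1,c_2,\dots)$, then $c_1=L$, and (3) holds for every $n\ge 1$ such that $c_1,\dots,c_n$ are nonzero.*

*Proof.* Multiplying (1) by $x^k$ and summing over $k$ gives
$$
P_{n+1}=(L+nA)P_n+xz\dot P_n .
$$
Let $D=xz\,\partial_x+At\,\partial_t$. This is a derivation of $\mathbb C(x)[[t]]$, and $D(tc)=t\,\Delta c$ for $c\in\mathbb C(x)$. The recurrence for $P_n$ says that $f$ is the unique power series satisfying
$$
f=1+t(Lf+Df). \tag{4}
$$

Let $F_n=S(c_n,c_{n+1},\dots)$, so that
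$$
1/F_n=1-tc_nF_{n+1},\qquad\text{that is,}\qquad F_n-1=tc_nF_nF_{n+1}. \tag{5}
$$
Define
$$
h_n=c_n(F_{n+1}-1)\quad(n\ge0),\qquad E_n=\frac{DF_n}{F_n}-(h_n-h_{n-1})\quad(n\ge1).
$$
Each $E_n$ is divisible by $t$. Since $h_0=0$, equation (5) gives
$$
tF_1E_1=1+t(c_1F_1+DF_1)-F_1 .
$$
Comparing with (4), and noting that $F_1=1+c_1t+\cdots$, we get
$$
f=F_1\quad\Longleftrightarrow\quad c_1=L\ \text{ and }\ E_1=0. \tag{6}
$$

Next we have the two identities
$$
\frac{DF_n}{F_n}=tF_nF_{n+1}\Bigl(\Delta c_n+c_n\frac{DF_{n+1}}{F_{n+1}}\Bigr),
$$
$$
h_n-h_{n-1}=(F_n-1)\,(c_{n+1}-c_{n-1}+h_{n+1}-h_n).
$$
The first comes from applying $D$ to the first equation in (5). The second holds because $(F_n-1)c_{n-1}=h_{n-1}$ and, by (5),
$$
(F_n-1)(c_{n+1}+h_{n+1})=tc_nc_{n+1}F_nF_{n+1}F_{n+2}=F_nh_n .
$$
Subtracting the second identity from the first and using (5) gives
$$
E_n=tF_nF_{n+1}\bigl[\Delta c_n-c_n(c_{n+1}-c_{n-1})+c_nE_{n+1}\bigr]. \tag{7}
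$$

If (3) holds for all $n$, then iterating (7) shows that every power of $t$ divides $E_1$. So $E_1=0$, and (6) gives part 1.

Conversely, if $E_n=0$, then the bracket in (7) vanishes. Its constant term in $t$ gives (3), and what remains is $c_nE_{n+1}=0$. Part 2 follows from (6) by induction. ∎

## 3. Proof of (B)

Define
$$
\begin{aligned}
K_1&=A&&=\alpha+\alpha'x,\\
K_x&=A+z&&=(\alpha+\beta)+(\alpha'+\beta')x,\\
K_z&=A+\beta'x&&=\alpha+(\alpha'+\beta')x .
\end{aligned}
$$
Say that a linear polynomial $c$ has

- *type $1$* if it is constant;
- *type $x$* if $c\in\mathbb Cx$;
- *type $z$* if $c$ and $z$ are linearly dependent over $\mathbb C$.

A polynomial may have several types. In particular, when $z=0$, as in F5, every linear polynomial has type $z$. The three types give $\dot c=0$, $x\dot c=c$ and $z\dot c=\beta'c$, respectively. Hence
$$
\Delta c=K_p\,c\qquad\text{if $c$ has type $p$.} \tag{8}
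$$

In each row of Table 1 we have $u=K_q$ and $v=K_p$. Moreover, $L$ and $u$ have type $p$, and $v$ has type $q$. So in the sequence (2), the odd terms have type $p$ and the even terms have type $q$. With $c_0=0$, equation (8) gives
$$
\Delta c_{2k-1}=v\,c_{2k-1}=(c_{2k}-c_{2k-2})\,c_{2k-1},
$$
$$
\Delta c_{2k}=u\,c_{2k}=(c_{2k+1}-c_{2k-1})\,c_{2k}.
$$
Part 1 of the Lemma proves (B). ∎

On both sides of (B), each coefficient of $t^n$ is a polynomial over $\mathbb Z$ in $x$ and the free parameters. So (B) also holds when these parameters are indeterminates.

## 4. Proof of (A)

Let $f=S(c_1,c_2,\dots)$ with nonzero polynomials $c_n$, and put $c_0=0$. If $z=0$, then $\mu$ is in F5. Assume from now on that $z\ne0$.

For nonzero polynomials, write $a\parallel b$ if $a$ is a scalar multiple of $b$. Put
$$
K(c)=\frac{\Delta c}{c}=A+\frac{xz\,\dot c}{c},
$$
so that $K(a)=K(b)$ whenever $a\parallel b$. By part 2 of the Lemma,
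$$
c_1=L,\qquad c_{n+1}=c_{n-1}+K(c_n)\quad(n\ge1). \tag{9}
$$

### Step 1. Every $c_n$ is a scalar multiple of $1$, $x$ or $z$.

Suppose that $c_{n-1}$ and $c_n$ are linear, as they are for $n=1$. By (9), $K(c_n)$ is a polynomial, so $c_n$ divides $xz\,\dot c_n$. Since $\dot c_n$ is a scalar, $c_n$ is either a constant or a degree-one factor of $xz$. Thus $c_n\parallel p$ for some $p\in\{1,x,z\}$. By (8), $c_{n+1}=c_{n-1}+K_p$ is again linear, and the induction continues.

### Step 2. $c_3\parallel c_1$.

We have
$$
K_x-K_1=z,\qquad K_z-K_1=\beta'\cdot x,\qquad K_x-K_z=\beta\cdot1 .
$$
If three of the coefficients $c_1,c_2,\dots$ are pairwise nonproportional, then they are multiples of $1,x,z$ in some order, and $\beta\beta'\ne0$. This proves the following rule.

> **Triangle rule.** If $a,b,c$ are pairwise nonproportional coefficients of the fraction, then $K(b)-K(a)$ is a nonzero scalar multiple of $c$.

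Now put $a=c_1$ and $b=c_2$. By (9),
$$
K(a)=b,\qquad K(b)=c_3-a .
$$
Suppose that $c_3\nparallel a$. Then $b\nparallel a$, since otherwise $c_3=a+K(a)=a+b$ would be a multiple of $a$. So $a$ and $b$ are linearly independent over $\mathbb C$.

**Case 1: $c_3\parallel b$.** Write $c_3=sb$. Then $K(c_3)=K(b)=sb-a$, so
$$
c_4=(s+1)b-a .
$$
This is proportional neither to $b$ nor to $K(b)-K(a)=(s-1)b-a$. By the triangle rule, it must be proportional to $a$. Hence $s=-1$, and
$$
c_5=c_3+K(a)=-b+b=0,
$$
a contradiction.

**Case 2: $c_3\nparallel b$.** By the triangle rule, $K(b)-K(a)=c_3-(a+b)$ is a multiple of $c_3$. Hence, for some scalar $s\ne0$,
$$
c_3=s(a+b),\qquad K(b)=(s-1)a+sb .
$$
The three lines of Step 1 are therefore spanned by $a$, $b$ and $a+b$. The triangle rule also gives
$$
K(c_3)\in K(a)+\mathbb Cb=\mathbb Cb,\qquad K(c_3)\in K(b)+\mathbb Ca=sb+\mathbb Ca,
$$
so $K(c_3)=sb$. Consequently
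$$
c_4=(s+1)b,\qquad c_5=c_3+K(b)=(2s-1)a+2sb .
$$
Here $c_5\nparallel a$ because $s\neq0$, and $c_5\nparallel a+b$ because $2s-1\ne2s$. So $c_5\parallel b$, which means $s=\tfrac12$. But then
$$
c_6=c_4+K(b)=-\tfrac12a+2b
$$
lies on none of the three lines, a contradiction.

### Step 3. Reading off the families.

Choose $p,q\in\{1,x,z\}$ with $c_1\parallel p$ and $c_2\parallel q$. If $\beta\beta'=0$, then $z$ is a multiple of $1$ or of $x$, so we use the label $z$ only when $\beta\beta'\ne0$. Since $c_1=L$, $c_2=K_p$ and $c_3-c_1=K_q$, Step 2 gives
$$
K_p\in\mathbb Cq,\qquad K_q\in\mathbb Cp,\qquad L\in\mathbb Cp. \tag{10}
$$
Comparing coefficients gives the following table.

| $(p,q)$ | The first two conditions give | The third then gives | Family |
|---|---|---|---|
| $(x,1)$ | $\alpha=0,\ \beta'=-\alpha'$ | $\gamma=0$ | F1a |
| $(1,x)$ | $\alpha=0,\ \beta'=-\alpha'$ | $\gamma'=0$ | F1b |
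| $(x,x)$ | $\beta=-\alpha$ | $\gamma=-\alpha$ | F2a |
| $(1,1)$ | $\alpha'=0$ | $\gamma'=-\beta'$ | F2b |
| $(x,z)$ | $\alpha=\alpha'=0$ | $\gamma=0$ | F3a |
| $(1,z)$ | $\beta=-\alpha,\ \beta'=-\alpha'$ | $\gamma'=0$ | F3b |
| $(z,x)$ | $\alpha=\alpha'=0$ | $\gamma=\kappa(\beta'+\gamma')$ | F4a, with $\kappa=\beta/\beta'$ |
| $(z,1)$ | $\beta=-\alpha,\ \beta'=-\alpha'$ | $\gamma'=\kappa(\alpha+\gamma)$ | F4b, with $\kappa=\beta'/\beta$ |
| $(z,z)$ | $\alpha=\kappa(\alpha'+\beta')$ | $\gamma=\kappa\gamma'$ | F6, with $\kappa=\beta/\beta'$ |

In the second column, only two pairs need a word of explanation.

- For $\{p,q\}=\{x,z\}$, the condition $K_z\in\mathbb Cx$ gives $\alpha=0$. Then $K_x=z+\alpha'x\in\mathbb Cz$ gives $\alpha'=0$.
- For $\{p,q\}=\{1,z\}$, the condition $K_z\in\mathbb C$ gives $\beta'=-\alpha'$. Then $K_1=(\alpha+\beta)-z\in\mathbb Cz$ gives $\beta=-\alpha$.

This proves (A) and completes the proof of the Theorem. ∎

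## 5. Two by-products

**The drop in degree.** Salas and Sokal observed that, at every stage of their search, the next coefficient had a numerator of degree at most two and a denominator of degree at most one. The generic degrees for $c_n$ are $\binom n2+1$ and $\binom n2$. They asked for a general explanation [10, §3.1].

Suppose that $f=S(c_1,c_2,\dots)$ over $\mathbb C(x)$ and that $c_1,\dots,c_n$ are nonzero polynomials. Then these polynomials are linear. For $z\ne0$ this is the induction of Step 1, and for $z=0$ it holds because $K(c)=A$ for every nonzero $c$. The Lemma now gives
$$
c_{n+1}=\frac{c_{n-1}c_n+\Delta c_n}{c_n}.
$$
The numerator has degree at most two, and the denominator is the preceding coefficient.

**Terminating fractions.** Suppose that $\mu$ is in none of the ten families, and that $f$ has a polynomial S-fraction with $c_1,\dots,c_N\ne0$ and $c_{N+1}=0$, where $N\ge1$. Then $z\neq0$, the recursion (9) holds for $n\le N$, and Step 1 applies to $c_1,\dots,c_N$.

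If $N=1$, then (10) holds with $q=p$. If $N\ge2$ and $c_3\in\mathbb Cc_1$, then (10) holds as before. Step 3 excludes both possibilities, so we are in one of the two cases of Step 2. Case 1 forces $c_4=-a$ and $c_5=0$. Case 2 is contradictory unless $c_4=0$, that is, $s=-1$. Hence
$$
(c_1,\dots,c_N)=(a,\,b,\,-b,\,-a)\qquad\text{or}\qquad(a,\,b,\,-a-b).
$$
These are the two patterns taken by the twelve exceptional terminating families s1a–s6b in §4 of the supplement to [10].
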